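# Simulating open quantum spin systems under a spectral condition on the couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rigorous guarantees for simulating open quantum spin systems usually require the damping of each spin to exceed the sum of its coupling strengths. This sum diverges for dipolar lattices and for dense random couplings. We show that it can be replaced by the spectral norm $\|J\|$ of the coupling matrix, for arbitrary drives and even for pure spontaneous emission. If each of $N$ spins relaxes at a rate $\Gamma>14\|J\|$, the steady state is unique, has a size-independent gap, and is reached in time $O(\log^2N)$. This condition is optimal up to a factor of seven. For $\Gamma\gtrsim\|J\|\sqrt{\log N}$, a stochastic method computes local steady state observables in classical polynomial time. Without the logarithm, we prove that cluster mean-field theory converges for power-law couplings with exponent above half the spatial dimension.

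## I. Introduction

### A. The long-range problem

Long-range interactions matter for the simulation of open quantum systems for two reasons. They are present in many experiments, most prominently with Rydberg atoms, and they remove the locality on which most numerical methods rest. The review by Weimer, Kshetrimayum, and Orús (2021) lists them among the problems beyond the reach of existing techniques. It also leaves open why mean-field methods can be unreliable, and whether a variational norm can be both meaningful and computable.

Here we address these questions in the regime where local relaxation dominates the spectral norm of the couplings. We first prove a gradient estimate and derive from it the relaxation to the steady state. We then construct a stochastic method with a polynomial running time. Finally, we obtain a computable error bound for cluster mean-field theory. We restrict ourselves to spins 1/2 with two-body Hamiltonian interactions.

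### B. The quantum master equation

We label the Pauli matrices of $N\ge2$ spins by $\mu=(i,a)$, with $a=x,y,z$, and consider

$$
\dot\rho=\mathcal L\rho=\sum_i\mathcal L_i\rho-i[H_{\rm int},\rho],\qquad H_{\rm int}=\frac12\sum_{\mu\nu}J_{\mu\nu}\sigma_\mu\sigma_\nu .\tag{1}
$$

The $3N\times3N$ matrix $J$ is real and symmetric, and its on-site blocks vanish. Each $\mathcal L_i$ is a single-spin Lindbladian with an arbitrary field and jump operators $c_{ik}$. It generates a Bloch equation $\dot s=-M_is+b_i$. Our only assumption on the noise is

$$
\tfrac12(M_i+M_i^T)\ge\Gamma>0 .\tag{2}
$$

Fields contribute only to the antisymmetric part of $M_i$, so Eq. (2) does not restrict the drive. Spontaneous emission, $c_i=\sqrt\gamma\,\sigma_i^-$, has $\Gamma=\gamma/2$.

We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $|X|^2=X^\dagger X$. The magnetizations $m_\mu=\langle\sigma_\mu\rangle$ form a vector with Euclidean length $|m|$. The largest on-site rate is $\omega=\max_i\|\mathcal L_i\|_\diamond\ge\Gamma$. The central parameter is

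$$
\kappa=\Gamma-14\|J\| .\tag{3}
$$

### C. Differences to earlier criteria

Existing simulation guarantees are controlled by the row sum $\max_\mu\sum_\nu|J_{\mu\nu}|$ or by the degree of the interaction graph. Trivedi and Cirac (2022) treated short-range systems with strong entanglement-breaking noise. Building on Lóio *et al.* (2026), Slezak *et al.* (2026) obtained a sign-free polynomial algorithm when unital noise exceeds the row sum. This covers power laws $r^{-\alpha}$ in $d$ dimensions for $\alpha>d$, and it is the closest result to our Sec. III. Propagation algorithms for Pauli or depolarizing noise assume a bounded degree and control the error on average over initial states (Angrisani *et al.*, 2026; Facelli *et al.*, 2026).

Dobrushin-type criteria for relaxation likewise bound the total interaction at a site (Majewski and Zegarlinski, 1995; Rouzé *et al.*, 2024; Bakshi *et al.*, 2025; Bergamaschi, 2026). Spectral conditions are known for classical spins in equilibrium (Bauerschmidt and Bodineau, 2019; Eldan *et al.*, 2022). Cai *et al.* (2026) proved a gap for a Gibbs sampler of the SYK model, whose local interaction strength also diverges. These last three works concern a known Gibbs state, whereas Eq. (1) has no detailed balance and an unknown steady state. To our knowledge, no spectral criterion was available in this setting.

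### D. Paradigmatic models

The spectral norm never exceeds the row sum, and it can be smaller by a factor of order $\sqrt N$. As an illustration, take the dissipative Ising model (Lee *et al.*, 2011) with general couplings,

$$
H=\frac h2\sum_i\sigma_i^x+\frac14\sum_{i<j}V_{ij}\sigma_i^z\sigma_j^z,\qquad c_i=\sqrt\gamma\,\sigma_i^- .\tag{4}
$$

Here $\kappa>0$ means $\gamma>7\|V\|$, for any $h$. Two choices of $V$ are of particular interest.

1. For independent random signs, $V_{ij}=\pm V_0/\sqrt N$, the row sum grows as $\sqrt N$, while $\|V\|\to2V_0$ (Füredi and Komlós, 1981).
2. For dipolar couplings $V_0(1-3\cos^2\vartheta)/r^3$ on a cubic lattice, the row sum grows as $\log N$, while $\|V\|=O(V_0)$ for every sample shape. Indeed, the continuum kernel has a bounded Fourier transform, and averaging it over lattice cells changes it by a summable $O(r^{-4})$.

In both cases, a row-sum criterion fails for large $N$ at any fixed decay rate.

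## II. Relaxation to the steady state

Our first result shows that the spectral norm controls both the steady state and the approach to it.

**Theorem 1.** *If $\kappa>0$, the steady state $\rho_s$ is unique, and every nonzero eigenvalue of $\mathcal L$ has real part at most $-\kappa$. For every initial state,*

$$
|m(t)-m_s|\le2\sqrt{3N}\,e^{-\kappa t},\tag{5}
$$

$$
\|\rho(t)-\rho_s\|_1\le5\sqrt N\,e^{-\kappa(t-t_0)},\qquad t_0=\frac{\ln^2(18N)}{2\kappa}.\tag{6}
$$

*The statement becomes false if the constant 14 in Eq. (3) is replaced by any number below 2.*

### A. The gradient estimate

We follow the strategy of Bakry and Émery (1985) and commute derivatives through the dynamics; see Carlen and Maas (2017) for a quantum version. The difficulty is that the interactions multiply derivatives from both sides, while decay alone gives too little control over the resulting commutators. We resolve this by treating derivatives of all orders together.

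Define $\partial_{ia}X=\frac12\mathbb 1_i\otimes\mathrm{Tr}_i(\sigma_i^aX)$. At any given site, we then have $X=X_0+\sum_b\sigma^bX_b$, where $X_b=\partial_{ib}X$ and $X_0$ act trivially on that site. For a Pauli string $P$ of weight $|P|$, let $\partial_P$ be the product of the corresponding derivatives. We introduce the positive operators

$$
G(X)=\sum_\mu|\partial_\mu X|^2,\qquad Q_\theta(X)=\sum_{P\ne\mathbb 1}\theta^{|P|}|\partial_PX|^2\ge\theta\,G(X),\tag{7}
$$

and write $X_t=e^{t\mathcal L^\dagger}X$.

**Lemma.** *Let $\kappa>0$ and $t_*=\ln(3/2)/2\kappa$. For every operator $X$,*

$$
\|Q_4(X_t)\|\le e^{-2\kappa t}\|Q_4(X)\|,\qquad\|Q_6(X_{t_*})\|\le\|Q_4(X)\| .\tag{8}
$$

By composition, the first bound also holds when the $\mathcal L_i$ are piecewise constant in time.

*Proof.* Let $4\le\theta\le6$. We attach to each site an auxiliary space with basis $|0\rangle,|x\rangle,|y\rangle,|z\rangle$, so that the product basis is labeled by Pauli strings. All derivatives are collected in the column

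$$
\Delta X=\sum_P\theta^{|P|/2}|P\rangle\otimes\partial_PX,\qquad\partial_{\mathbb 1}X=X .
$$

The map $\Delta$ is a product of commuting single-site maps. Superoperators act on each component of the column.

At one site, with repeated indices summed, let $\Pi=1-|0\rangle\langle0|$ and

$$
\begin{aligned}
S_a&=i\epsilon_{abc}|c\rangle\langle b|,\qquad C_a=\frac{2i}{\sqrt\theta}\,\epsilon_{bad}|0\rangle\langle b|\,\sigma^d,\\
W_a&=\sqrt\theta\,|a\rangle\langle0|-|a\rangle\langle b|\,\sigma^b-\Pi\sigma^a-S_a .
\end{aligned}
$$

The $S_a$ are the Hermitian spin 1 matrices. The Pauli algebra gives

$$
\begin{aligned}
\partial_c(\sigma^aX)&=\delta_{ac}X_0+i\epsilon_{abc}X_b,\\
\partial_c(X\sigma^a)&=\delta_{ac}X_0-i\epsilon_{abc}X_b,\\
[X,\sigma^a]&=2i\epsilon_{bad}\sigma^dX_b .
\end{aligned}
$$

Inserting $X_0=X-\sigma^bX_b$, we can express each multiplication as a multiplication of the column from the left,

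$$
\begin{aligned}
\Delta(\sigma^aX)&=(\sigma^a+W_a+2S_a)\,\Delta X,\\
\Delta(X\sigma^a)&=(\sigma^a+W_a+C_a)\,\Delta X,\\
(\Delta X)\,\sigma^a&=(\sigma^a+C_a)\,\Delta X .
\end{aligned}\tag{9}
$$

Let $\mu$ and $\nu$ belong to different sites, and set $R=2S-C$. Applying Eq. (9) twice and expanding the products yields

$$
\Delta[\sigma_\mu\sigma_\nu,X]-[\sigma_\mu\sigma_\nu,\Delta X]=\big\{2(\sigma_\mu+S_\mu)S_\nu+W_\mu R_\nu+(\mu\leftrightarrow\nu)\big\}\Delta X .
$$

For the on-site terms, we have $\partial_{ic}\mathcal L_i^\dagger X=-\sum_a(M_i)_{ac}\partial_{ia}X$ and $\mathcal L_i^\dagger\partial_{ic}X=0$. Derivatives at other sites commute with $\mathcal L_i^\dagger$. Altogether,

$$
\Delta\mathcal L^\dagger X=\mathcal L^\dagger\Delta X+A\,\Delta X,\qquad A=-\sum_iM_i^T+i\sum_{\mu\nu}J_{\mu\nu}\big[2(\sigma_\mu+S_\mu)S_\nu+W_\mu R_\nu\big],\tag{10}
$$

where $M_i^T$ acts on the range of $\Pi_i$.

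The first term in the square brackets is Hermitian, so it drops out of $A+A^\dagger$. This term contains the local fields $\sum_\mu J_{\mu\nu}\sigma_\mu$, whose norm is of the order of the row sum.

To bound the second term, note that $\sigma\cdot S$ has the eigenvalues $1$ and $-2$ on the range of $\Pi$. With $p_a=|a\rangle\langle b|\sigma^b$, one finds

$$
p_ap_a^\dagger=3\Pi,\qquad p_a\sigma^a=\Pi+\sigma\cdot S,\qquad p_aS_a=-\sigma\cdot S,\qquad S_aS_a=2\Pi .
$$

It follows that

$$
\begin{aligned}
W_aW_a^\dagger&=(\theta+10)\Pi+2\,\sigma\cdot S\le(\theta+12)\Pi,\\
C_a^\dagger C_a&=(4/\theta)(2\Pi-\sigma\cdot S)\le(16/\theta)\Pi,\\
R_a^\dagger R_a&=8\Pi+C_a^\dagger C_a\le(8+16/\theta)\Pi .
\end{aligned}\tag{11}
$$

Let $\mathcal N=\sum_i\Pi_i$. For any vector $v$, the Cauchy–Schwarz inequality gives

$$
\Big|\sum_{\mu\nu}J_{\mu\nu}\langle W_\mu^\dagger v,R_\nu v\rangle\Big|\le\|J\|\sqrt{(\theta+12)(8+16/\theta)}\;\langle v,\mathcal Nv\rangle .
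$$

The radicand is at most $192<14^2$ for $4\le\theta\le6$. Together with Eq. (2), this proves

$$
A+A^\dagger\le-2\kappa\,\mathcal N .\tag{12}
$$

Since $S=\Pi S\Pi$, $W=\Pi W$, and $R=R\Pi$, the operator $A$ vanishes on the component $P=\mathbb 1$ and has no output there. We may therefore drop this component and call the remaining column $Y$, so that $Q_\theta(X_t)=Y^\dagger Y$. For any operator $Z$, the Lindblad form implies

$$
\mathcal L^\dagger(Z^\dagger Z)-(\mathcal L^\dagger Z)^\dagger Z-Z^\dagger\mathcal L^\dagger Z=\sum_{ik}\big|[c_{ik},Z]\big|^2\ge0 .\tag{13}
$$

We apply this to each component of $Y$ and allow $\theta$ to depend on time. Equations (10) and (12) then give

$$
\frac d{dt}Q_\theta(X_t)\le\mathcal L^\dagger Q_\theta(X_t)+\Big(\frac{\dot\theta}\theta-2\kappa\Big)Y^\dagger\mathcal NY .
$$

Because $e^{t\mathcal L^\dagger}$ is positive and unital, this operator inequality can be integrated. The choice $\theta=4$, with $Y^\dagger\mathcal NY\ge Y^\dagger Y$, gives the first bound in Eq. (8). The choice $\theta=4e^{2\kappa t}$ gives the second. ∎

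### B. Gap and mixing time

An operator with a small gradient is close to a constant. To see this, let $\mathcal D=-\sum_\mu\sigma_\mu\partial_\mu$ be the generator of depolarizing noise at unit rate. Since $\partial_\mu e^{u\mathcal D}=e^{-u}e^{u\mathcal D}\partial_\mu$, we have

$$
X-2^{-N}\mathrm{Tr}X=\int_0^\infty du\,e^{-u}\sum_\mu\sigma_\mu\,e^{u\mathcal D}\partial_\mu X .
$$

The row $(\sigma_\mu)$ has norm $\sqrt{3N}$. By the Kadison–Schwarz inequality, the column $(e^{u\mathcal D}\partial_\mu X)$ has norm at most $\|G(X)\|^{1/2}$. Any two solutions of Eq. (1) therefore satisfy

$$
\big|\mathrm{Tr}\,X[\rho(t)-\rho'(t)]\big|\le2\sqrt{3N\|G(X_t)\|}\le\sqrt{3N\|Q_4(X)\|}\;e^{-\kappa t}.\tag{14}
$$

This proves uniqueness. The gap follows by applying Eq. (8) to an eigenoperator, because $Q_4$ vanishes only on multiples of the identity. For $O=\sum_\mu a_\mu\sigma_\mu$ with a real vector $a$, we have $Q_4(O)=4|a|^2$ and hence

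$$
\|G(O_t)\|\le e^{-2\kappa t}|a|^2 .\tag{15}
$$

Maximizing Eq. (14) over unit vectors $a$ gives Eq. (5).

For Eq. (6), we need all operators with $\|X\|\le1$. From $\|\partial_PX_t\|\le1$, we obtain $\|Q_\theta(X_t)\|\le(1+3\theta)^N-1$. This is exponentially large for $\theta=4$, but it is less than 2 for $\theta_0=1/3N$.

We interpolate between these values. Let $\delta=\ln(3/2)/\ln(18N)$, so that $4=6^{1-\delta}\theta_0^\delta$. Hölder's inequality, applied to expectation values of Eq. (7), and the second bound in Eq. (8) give

$$
\|Q_4(X_{t+t_*})\|\le2^\delta\|Q_6(X_{t+t_*})\|^{1-\delta}\le2^\delta\|Q_4(X_t)\|^{1-\delta}.
$$

Thus $y=\ln(\|Q_4(X_t)\|/2)$ obeys $y(t+t_*)\le(1-\delta)y(t)$, starting from $y(0)\le3N$. After $\lceil\delta^{-1}\ln3N\rceil$ steps, which take less time than $t_0$, we have $y\le1$. Applying Eq. (14) to $X_{t_0}$ proves Eq. (6) for $t\ge t_0$, since $\sqrt{6e}<5$. For $t<t_0$, the bound is trivial.

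### C. Comparison with the mean-field instability

To test the constant, we use the dissipative Heisenberg model (Lee *et al.*, 2013) with all-to-all couplings,

$$
H=\frac g{2N}\sum_{i\ne j}(\sigma_i^x\sigma_j^x-\sigma_i^y\sigma_j^y),\qquad c_i=\sqrt{2\Gamma}\,\sigma_i^- ,
$$

for which $\|J\|<g$. Its mean-field equations are

$$
\dot x=-2gyz-\Gamma x,\qquad\dot y=-2gxz-\Gamma y,\qquad\dot z=4gxy-2\Gamma(1+z).
$$

For $2g>\Gamma$, the Bloch ball contains the two fixed points $z=-\Gamma/2g$, $x=y=\pm\sqrt{-z(1+z)}$.

Start from the product state at one such point $s^*$. The averages $\bar\sigma^a=N^{-1}\sum_i\sigma_i^a$ obey the mean-field equations up to operators of norm $O(1/N)$. By Eq. (13) and the Cauchy–Schwarz inequality, $E=\sum_a\langle(\bar\sigma^a-s_a^*)^2\rangle$ satisfies $\dot E\le C(E+1/N)$, with $E(0)=O(1/N)$.

Hence, as $N\to\infty$, the average magnetization stays at either fixed point for any fixed time. This contradicts Eq. (5) for every size-independent $\kappa>0$. For a constant $c<2$ in Eq. (3), any $g$ with $2g>\Gamma>cg$ is thus a counterexample. This completes the proof of Theorem 1.

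## III. Stochastic methods

Wave-function Monte-Carlo methods propagate $2^N$ amplitudes per trajectory. We now describe trajectories that consist of only $N$ Bloch vectors and one weight. Costs count arithmetic operations and evaluations of elementary functions.

**Theorem 2.** *Let $q\ge2$ be an integer with $\Gamma\ge31\sqrt q\,\|J\|$. Let the initial state be a product state, and let $O$, with $\|O\|\le1$, act on $k=O(1)$ spins. Then $\langle O\rangle$ at time $T$ can be estimated within $\varepsilon$, with probability at least $2/3$, at the cost*

$$
\mathrm{poly}(N,q,\omega T,1/\varepsilon)\,\exp\!\big[4N2^{-q}(q\Gamma T+1)\big].\tag{16}
$$

*In particular, if $\Gamma\ge31\|J\|\sqrt{\lceil2\log_2N\rceil}$, the steady state value of $O$ can be estimated at the cost $\mathrm{poly}(N,\omega/\Gamma,1/\varepsilon)$.*

The method combines three known ideas. Interactions can be generated by weak measurement and feedback, at the price of added noise (Hofmann, 2005; Kafri *et al.*, 2014; Lammers *et al.*, 2016). Product operators remain useful outside the Bloch ball (Ratanje and Virmani, 2011). Signed decompositions can be sampled using weights (Pashayan *et al.*, 2015).

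We undo the added noise by stretching the Bloch vectors. The new element is that the physical damping then confines them so well that signs appear only at a rate exponentially small in $\Gamma^2/\|J\|^2$.

### A. Trajectories outside the Bloch ball

For $s\in\mathbb R^3$, let $\varrho(s)=(1+s\cdot\sigma)/2$. A trajectory is the operator $w\bigotimes_i\varrho(s_i)$, with $|s_i|\le2$ and initially $w=1$. For a small time step $\tau$, we set

$$
\lambda_1=\frac\Gamma{36q},\qquad\lambda_2=\frac{\|J\|^2}{\lambda_1},\qquad\lambda=\lambda_1+4\lambda_2,\qquad\eta=\sin2\varphi=\sqrt{3\lambda_1\tau}.
$$

The hypothesis ensures $\lambda\le\Gamma/72+144\Gamma/961<\Gamma/6$. The matrix $\lambda_2-J^2/\lambda_1$ is positive semidefinite, and we factorize it as $BB^T$. Each time step has four parts.

(i) *Measurement.* Independently at each site, draw $n_i\in\{\pm e_x,\pm e_y,\pm e_z\}$ with probability $(1+\eta\,n_i\cdot s_i)/6$. Update $s_i\to s_i'$ according to

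$$
K_{n_i}\varrho(s_i)K_{n_i}=(1+\eta\,n_i\cdot s_i)\,\varrho(s_i'),\qquad K_n=\cos\varphi+\sin\varphi\;n\cdot\sigma .\tag{17}
$$

(ii) *Feedback.* Draw $\xi\in\{\pm1\}^{3N}$ uniformly and form $f=(3\tau/\eta)Jn+\sqrt\tau B\xi$. Rotate the spins with the product unitary $\exp(-i\sum_\nu f_\nu\sigma_\nu)$.

(iii) *Stretching and damping.* Multiply each $s_i$ by $e^{\lambda\tau}$. Then evolve it under its Bloch equation for the time $\tau$.

(iv) *Reset.* Wherever $r=|s_i|>2$, replace $s_i$ by $\pm s_i/r$ with probability $(r\pm1)/2r$, and multiply $w$ by $\pm r$.

At the time $T$, we record $w\,\mathrm{Tr}[O\bigotimes_i\varrho(s_i)]$.

### B. Systematic error

The reset leaves the average of $w\varrho(s_i)$ unchanged. In part (i), the normalization in Eq. (17) cancels against the probability. One step therefore acts on the average trajectory exactly as the linear map

$$
\mathcal T=e^{\tau\sum_i\mathcal L_i}\,e^{-\lambda\tau\mathcal D}\,\mathcal M .
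$$

Here $\mathcal M$ is conjugation by $e^{-i\sum f_\nu\sigma_\nu}\bigotimes_iK_{n_i}$, averaged over *uniform* $n$ and $\xi$. Under this average,

$$
\overline{nn^T}=\tfrac13,\qquad\overline{fn^T}=\tau J/\eta,\qquad\overline{ff^T}=\tau J^2/\lambda_1+\tau BB^T=\tau\lambda_2 .
$$

We expand $\mathcal M$ in $\sqrt\tau$, using

$$
K_n\rho K_n=\rho+\tfrac\eta2\{n\cdot\sigma,\rho\}+\sin^2\!\varphi\,\big[(n\cdot\sigma)\rho(n\cdot\sigma)-\rho\big].
$$

The first order vanishes. At second order, the measurement gives $\tau\lambda_1\mathcal D\rho$. The rotation gives $-\frac12\tau\lambda_2\sum_\nu[\sigma_\nu,[\sigma_\nu,\rho]]=4\tau\lambda_2\mathcal D\rho$. Their cross term is

$$
-\frac{i\tau}2\sum_{\mu\nu}J_{\mu\nu}\big[\sigma_\nu,\{\sigma_\mu,\rho\}\big]=-i\tau[H_{\rm int},\rho].
$$

The stretching cancels the two depolarizing terms.

Since $|f|\le2\sqrt{3N\lambda_2\tau}$, both $\|\sum f_\nu\sigma_\nu\|$ and $N\eta$ are $O(N\sqrt{\Gamma\tau})$. For $N^2\omega\tau\le1$, this implies

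$$
\mathcal T=e^{\tau\mathcal L}+O\big[(N^2\omega\tau)^{3/2}\big]
$$

in the induced trace norm. Telescoping over $T/\tau$ steps, a polynomially small $\tau$ reduces the bias to $\varepsilon/2$. This bound involves only the linear map $\mathcal T$ and the physical initial state. It is therefore unaffected by the large trace norm of individual trajectories.

### C. Statistical error

Because $\|\varrho(s)\|_1\le2$, the second moment of the recorded value is at most $4^k\,\mathbb Ew^2$. To bound the weight, we define

$$
\Psi=w^2\prod_i\psi(|s_i|),\qquad\psi(r)=1+4\Big(\frac{\max(r,1)}2\Big)^{2q}.
$$

A reset cannot increase $\Psi$. Indeed, for $y=r^2/4\ge1$, we have $r^2\psi(1)\le5y\le1+4y^2\le\psi(r)$.

The feedback preserves all lengths, however large the local fields are. The Bloch flow maps the unit ball into itself and contracts distances by $e^{-\Gamma\tau}$. Hence, if $r'$ is the length after the measurement, the length after part (iii) is at most

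$$
\tilde r=1+e^{-\Gamma\tau}\big(e^{\lambda\tau}\max(r',1)-1\big).
$$

Given the current trajectory, these bounds are independent between sites. It therefore suffices to consider one spin.

Taking determinants in Eq. (17) shows that $u=r^2$ changes according to

$$
u'-1=\frac{(1-\eta^2)(u-1)}{(1+\eta\,n\cdot s)^2}.
$$

The case $u\le1$ gives the same $\psi$ and $\tilde r$ as $u=1$, so let $1\le u\le4$. Then $u'-u=O(\eta)$, and up to $O(\eta^3)$,

$$
\begin{aligned}
\mathbb E(u'-u)&=\lambda_1\tau(u-1)(u-3)\le3\lambda_1\tau,\\
\mathbb E(u'-u)^2&=4\lambda_1\tau\,u(u-1)^2\le36\lambda_1\tau\,u .
\end{aligned}
$$

Taylor's formula gives $\mathbb Eu'^q\le u^q[1+18q^2\lambda_1\tau/u+O(q^3\eta^3)]$. We now include part (iii) and use $\lambda<\Gamma/6$. In terms of $x=q\Gamma\tau=12q^2\eta^2$, the result is

$$
\mathbb E\,\tilde r^{2q}\le r^{2q}\Big[1+2x\Big(\frac1{4r^2}+\frac1r-\frac56\Big)+O(x^{3/2})\Big],\tag{18}
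$$

with an absolute constant in the remainder.

The expression in parentheses is below $-10^{-3}$ for $r\ge\sqrt2$, and it is at most $5/12$ for $r\ge1$. Choose $x$ below a suitable numerical constant. Then the mean of $\psi$ cannot increase for $r\ge\sqrt2$, and it increases by at most $4\cdot4^{-q}2^qx$ otherwise. As $\psi\ge1$, each step multiplies $\mathbb E\Psi$ by at most $(1+4x2^{-q})^N$. Initially, $\Psi=(1+4^{1-q})^N$, so that

$$
\mathbb Ew^2\le\mathbb E\Psi\le\exp\!\big[4N2^{-q}(q\Gamma T+1)\big].
$$

Chebyshev's inequality now gives Eq. (16). The proof also applies when the on-site terms change from one time step to the next.

For the steady state, note that $\kappa\ge\Gamma/2$ and $\|Q_4(O)\|\le13^k$. By Eq. (14), a time $T=O(\Gamma^{-1}\log(N/\varepsilon))$ is sufficient. With $q=\lceil2\log_2N\rceil$, we have $Nq2^{-q}\le4/3$, and Eq. (16) is polynomial. This proves Theorem 2.

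For the random Ising model of Sec. I.D, a decay rate of order $V_0\sqrt{\log N}$ is thus sufficient, compared with a row sum of order $V_0\sqrt N$.

The logarithm disappears if each $\mathcal L_i$ contains depolarizing noise of rate $4\|J\|$. In that case, choose $\lambda_1=2\|J\|$, so that $\lambda=4\|J\|$, and replace part (iii) by the evolution without this noise. All vectors then stay in the Bloch ball, and the scheme reduces to ordinary measurement and feedback with $w=1$.

## IV. Variational and cluster methods

At a fixed ratio $\Gamma/\|J\|$, Eq. (16) limits the number of spins that can be treated together. On a lattice, this restriction can be avoided with cluster mean-field theory (Jin *et al.*, 2016), provided that its error is under control. The variational principle of Weimer (2015) measures the quality of a trial state by its residual $\mathcal L\rho$. The gradient estimate turns a computable residual of this kind into a bound on observables.

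### A. A computable error bound

Partition the spins into clusters and write $J=J^{\rm in}+J^{\rm out}$, where $J^{\rm out}$ couples different clusters. Let $\tilde\rho(t)$ evolve under the generator $\tilde{\mathcal L}$ in which $J^{\rm out}$ is replaced by piecewise constant fields $\sum_\nu h_\nu(t)\sigma_\nu$. Both $\rho$ and $\tilde\rho$ start with all spins down. We define

$$
D(t)^2=\sum_\nu\mathrm{Tr}\,\tilde\rho(t)\,\phi_\nu^2,\qquad\phi_\nu=\sum_\mu J^{\rm out}_{\nu\mu}\sigma_\mu-h_\nu .
$$

This functional involves only two-point functions of the trial state.

**Theorem 3.** *Let $\kappa>0$, $\bar\gamma=\max_i\sum_k\|c_{ik}\|^2$, and $v=2+6\bar\gamma/\kappa$. Then*

$$
|m(T)-\tilde m(T)|\le4\int_0^Tdt\,e^{-\kappa(T-t)}D(t),\tag{19}
$$

$$
D(t)^2\le v\,\|J^{\rm out}\|_F^2+|J^{\rm out}\tilde m(t)-h(t)|^2 .\tag{20}
$$

*Proof.* Let $O=\sum_\mu a_\mu\sigma_\mu$ with $|a|=1$. Duhamel's formula gives

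$$
\mathrm{Tr}\,O[\rho(T)-\tilde\rho(T)]=\int_0^Tdt\;\mathrm{Tr}\,\tilde\rho(t)\,\frac12\sum_\nu\big\{\phi_\nu,\,i[\sigma_\nu,O_{T-t}]\big\}.
$$

The bound on $C_a^\dagger C_a$ in Eq. (11) states that $\sum_\nu|[\sigma_\nu,X]|^2\le16\,G(X)$. Equation (19) follows from the Cauchy–Schwarz inequality and Eq. (15).

For Eq. (20), it suffices to show that the variance of $O$ in $\tilde\rho(T)$ is at most $v$. The matrix $J^{\rm in}$ is the block diagonal part of $J$, so $\|J^{\rm in}\|\le\|J\|$. Hence Eq. (15) also holds for the observable $\tilde O_t$, propagated backward from $T$ under $\tilde{\mathcal L}$. Integrating Eq. (13), we obtain

$$
\mathrm{Var}_{\tilde\rho(T)}O=\mathrm{Var}_{\rho(0)}\tilde O_T+\int_0^Tdt\;\mathrm{Tr}\,\tilde\rho(T-t)\sum_{ik}\big|[c_{ik},\tilde O_t]\big|^2 .
$$

Since $[c_{ik},X]=\sum_b[c_{ik},\sigma_i^b]\partial_{ib}X$, the sum is at most $12\bar\gamma\,G(\tilde O_t)$. The integral is therefore at most $6\bar\gamma/\kappa$.

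For the initial state $|\!\Downarrow\rangle$, let $\hat n_i$ project spin $i$ onto the up state. Using $1-|\!\Downarrow\rangle\langle\Downarrow\!|\le\sum_i\hat n_i$, we find for Hermitian $X$

$$
\mathrm{Var}_{\rho(0)}X\le\sum_i\big\|\hat n_iX|\!\Downarrow\rangle\big\|^2=\sum_i\big\|(\partial_{ix}X-i\partial_{iy}X)|\!\Downarrow\rangle\big\|^2\le2\|G(X)\| .
$$

The initial variance is thus at most 2. ∎

For constant fields, we may take $T\to\infty$. Every self-consistent stationary solution of cluster mean-field theory then obeys

$$
|m_s-\tilde m_s|\le\frac{4\sqrt v}\kappa\,\|J^{\rm out}\|_F .\tag{21}
$$

The neglected couplings enter only through the sum of their squares.

### B. Power-law interactions

Let the spins occupy sites of $\mathbb Z^d$, with $|J_{\mu\nu}|\le J_0|i-j|^{-\alpha}$ and $\alpha>d/2$. Fix $0<\zeta\le1$ with $\zeta<2\alpha-d$. In the following, the constants may depend on $d$, $\alpha$, $\zeta$, and the ratios of $J_0$ and $\omega$ to $\kappa$.

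**Corollary.** *If $\kappa>0$, clusters of $n=O(\varepsilon^{-2d/\zeta})$ spins determine the steady state magnetizations with root-mean-square error $\varepsilon$, at the cost $\mathrm{poly}(N)\,2^{O(n)}$. If also $\Gamma\ge31\sqrt q\,\|J\|$ for an integer $q\ge2$ with $n\le2^q/q$, the cost drops to $\mathrm{poly}(N,1/\varepsilon)$.*

*Proof.* A randomly shifted grid of cubes of side $\ell$ separates two sites at distance $r$ with probability at most $\min(1,dr/\ell)\le(dr/\ell)^\zeta$. Since $2\alpha-\zeta>d$, one of the $\ell^d$ shifts has $\|J^{\rm out}\|_F^2=O(NJ_0^2\ell^{-\zeta})$. We take $\ell=O(\varepsilon^{-2/\zeta})$. By Eq. (5), we only need to evolve up to $T=O(\kappa^{-1}\log(1/\varepsilon))$.

Divide this time into short intervals. At the start of each interval, estimate every $\tilde m_\mu$ within $O(\varepsilon)$, and set $h$ equal to $J^{\rm out}$ times this estimate. Each $\tilde m_\mu$ changes at a rate $O(\omega+\sqrt N\|J\|)$, and $\|J^{\rm out}\|\le2\|J\|$. Polynomially many intervals thus keep the last term of Eq. (20) at $O(N\|J\|^2\varepsilon^2)$. Theorem 3 then gives the required accuracy.

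The estimates can be obtained by exact evolution of each cluster, at a cost $2^{O(n)}$ per interval. Alternatively, we can apply Theorem 2 to each cluster with the fields already chosen, taking medians to suppress the failure probability. With the smallest admissible $q$, the exponential in Eq. (16) is $\mathrm{poly}(1/\varepsilon)$. ∎

This covers the dipolar Ising model in three dimensions, at a decay rate independent of $N$. The cost is polynomial in $N$ at every fixed accuracy. It remains polynomial in $1/\varepsilon$ down to errors of order $\exp(-c\,\Gamma^2/\|J\|^2)$, with a constant $c>0$.

## V. Summary and outlook

We have shown that the spectral norm of the couplings can replace their row sum in guarantees for open spin systems. Table I compares our results with the closest earlier algorithms.

| Result | Noise | Couplings | Guarantee |
|---|---|---|---|
| Trivedi and Cirac (2022) | strong, entanglement breaking | short range | polynomial cost |
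| Angrisani *et al.* (2026) | Pauli, any fixed rate | bounded degree | polynomial cost, random inputs |
| Slezak *et al.* (2026) | unital | row sum $\lesssim\Gamma$ | polynomial cost |
| Theorem 1 | Eq. (2) | $14\lVert J\rVert<\Gamma$ | gap, mixing time $O(\log^2N)$ |
| Theorem 2 | Eq. (2) | $\lVert J\rVert\sqrt{\log N}\lesssim\Gamma$ | polynomial cost |
| Corollary | Eq. (2) | $14\lVert J\rVert<\Gamma$, $\alpha>d/2$ | polynomial cost at fixed accuracy |

*Table I. Conditions and guarantees of the different approaches. Equation (2) includes pure spontaneous emission and arbitrary drives.*

The gain is largest when the couplings are dense and have varying signs. For short-range couplings, the two norms are comparable, and earlier criteria can have better constants. Since the steady state is unique and gapped under our assumptions, the results do not describe dissipative phase transitions.

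Several questions remain open. The optimal constant in Eq. (3) lies between 2 and 14, and the mixing time may well be $O(\log N)$. Most importantly, we have not removed the factor $\sqrt{\log N}$ from Theorem 2 for pure decay and general dense couplings. Doing so would show that efficient classical simulation extends over the whole regime of Theorem 1, up to a constant.

## References

Angrisani, A., R. Puig, Y. Teng, and Z. Holmes (2026), arXiv:2609.40174.

Bakry, D., and M. Émery (1985), in *Séminaire de Probabilités XIX*, Lecture Notes in Mathematics 1123, p. 177.

Bakshi, A., A. Liu, A. Moitra, and E. Tang (2025), arXiv:2510.08542.

Bauerschmidt, R., and T. Bodineau (2019), J. Funct. Anal. **276**, 2582.

Bergamaschi, T. (2026), arXiv:2606.26090.

Cai, Y., Y. Zhan, and A. Zlokapa (2026), arXiv:2610.05953.

Carlen, E. A., and J. Maas (2017), J. Funct. Anal. **273**, 1810.

Eldan, R., F. Koehler, and O. Zeitouni (2022), Probab. Theory Relat. Fields **182**, 1035.

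Facelli, G., H. Fawzi, O. Fawzi, C. Rouzé, S. Slezak, and D. Stilck França (2026), arXiv:2610.06769.

Füredi, Z., and J. Komlós (1981), Combinatorica **1**, 233.

Hofmann, H. F. (2005), arXiv:quant-ph/0506002.

Jin, J., A. Biella, O. Viyuela, L. Mazza, J. Keeling, R. Fazio, and D. Rossini (2016), Phys. Rev. X **6**, 031011.

Kafri, D., J. M. Taylor, and G. J. Milburn (2014), New J. Phys. **16**, 065020.

Lammers, J., H. Weimer, and K. Hammerer (2016), arXiv:1606.04475.

Lee, T. E., S. Gopalakrishnan, and M. D. Lukin (2013), Phys. Rev. Lett. **110**, 257204.

Lee, T. E., H. Häffner, and M. C. Cross (2011), Phys. Rev. A **84**, 031402.

Lóio, H., J. De Nardis, and T. Jin (2026), arXiv:2604.19889.

Majewski, A. W., and B. Zegarlinski (1995), Math. Phys. Electron. J. **1**, paper 2.

Pashayan, H., J. J. Wallman, and S. D. Bartlett (2015), Phys. Rev. Lett. **115**, 070501.

Ratanje, N., and S. Virmani (2011), Phys. Rev. A **83**, 032309.

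Rouzé, C., D. Stilck França, and Á. M. Alhambra (2024), arXiv:2411.04885.

Slezak, S., O. Fawzi, T. Jin, D. Stilck França, and M. Woods (2026), arXiv:2612.30780.

Trivedi, R., and J. I. Cirac (2022), Phys. Rev. Lett. **129**, 260405.

Weimer, H. (2015), Phys. Rev. Lett. **114**, 040402.

Weimer, H., A. Kshetrimayum, and R. Orús (2021), Rev. Mod. Phys. **93**, 015008; arXiv:1907.07079.
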